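# Joint variable and rank selection: an oracle inequality with leading constant one and the price of polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression with $n$ responses and $p$ predictors when the coefficient matrix is close to a matrix of rank $r$ with $s$ nonzero rows. For an arbitrary design, we construct an estimator whose oracle inequality has both leading constant one and the minimax remainder $r(n+s)+s\log(ep/s)$. This improves the main theorem of Bunea, She and Wegkamp (2012) and its refinement by She (2017). We then ask what can be achieved in polynomial time. For a design of rank $q$ with a bounded sparse condition number, we give an adaptive polynomial-time estimator that pays only the additional term $\min\{s\sqrt{n\log(ep/s)},\,r\sqrt{nq}\}$, with no assumption on signal strength. This term disappears above an explicit signal level. Under the bipartite planted clique conjecture, it is unavoidable up to logarithmic factors, for every rank and even for orthonormal designs.

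## 1. Introduction

Consider the multivariate regression model
$$Y=XA+E. \tag{1}$$
Here $Y$ is an $m\times n$ matrix of responses, $X$ is a fixed $m\times p$ design of rank $q\ge1$, and $A$ is unknown. The entries of $E$ are independent $N(0,\sigma^2)$, with $\sigma$ known. We write $r(B)$ for the rank of a matrix $B$, $J(B)$ for the index set of its nonzero rows, $d_k(B)$ for its $k$th singular value and $\|B\|$ for its Frobenius norm. The letter $C$ denotes a numerical constant that may change between occurrences.

When $r(A)\le r$ and $|J(A)|\le s$, the benchmark for the prediction error $\|X\hat A-XA\|^2/\sigma^2$ is
$$\psi(r,s)=r(n+s)+s\log(ep/s).$$
The estimators known to attain it over the whole class have two drawbacks. First, their oracle inequalities multiply the approximation error by a constant larger than one. If $A$ is only approximately sparse or of low rank, this loss can far exceed $\sigma^2\psi$. Second, they require an exhaustive search or the global solution of a nonconvex problem.

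We show that the first drawback can be removed, and that removing the second costs, up to logarithmic factors,
$$\gamma(r,s)=\min\Big\{s\sqrt{n\log(ep/s)},\ r\sqrt{nq}\Big\}.$$

Section 2.1 gives oracle inequalities with leading constant one, for estimation (Theorem 1) and for combining arbitrary estimators (Theorem 2). Section 2.2 develops a predictor screening procedure for correlated designs (Theorem 3). It leads to a polynomial-time estimator with rate $\psi+\gamma$ (Theorem 4), and with rate $\psi$ for sufficiently strong signals (Theorem 5). Section 3 gives the computational lower bound (Theorem 6), which is the only result that relies on a conjecture. All proofs are in the Appendix.

### 1.1. Background

The group lasso (GLASSO) exploits row sparsity [Lounici et al. (2011)], and the rank selection criterion (RSC) exploits low rank [Bunea, She and Wegkamp (2011)]. Bunea, She and Wegkamp (2012), hereafter BSW, combined the two in their joint rank and row selection (JRRS) estimator. For any design and any $B$ of rank $r\ge1$ with $s$ nonzero rows, their Theorem 1 bounds its risk by
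$$10\|XB-XA\|^2+96\sigma^2r\{2n+s\log(2e)+s\log(ep/s)\}+768\sigma^2ne^{-n/2}. \tag{2}$$
She (2017, Theorem 2) improved the remainder to the minimax order $\psi$, with an unspecified constant in front of the approximation error; see also Giraud (2015). For a single response, Rigollet and Tsybakov (2011) obtained leading constant one in expectation.

Ma, Ma and Sun (2020) and Yu, Gupta and Kolar (2020) gave efficient algorithms, which also accommodate column sparsity. Their near-optimal guarantees require the smallest nonzero singular value of the signal to be large. She (2017) suggested that the problem has a computational barrier, as sparse principal component analysis does [Berthet and Rigollet (2013)], but left the question open. To our knowledge, neither the rate $\psi+\gamma$ nor its optimality in polynomial time has been established before. Table 1 summarizes the comparison.

**Table 1.** Rates that hold without assumptions on signal strength.

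| Estimator | Rate | Polynomial time | Any design |
|---|---|---|---|
| GLASSO | $ns+s\log p$ | yes | no |
| RSC | $r(n+q)$ | yes | yes |
| JRRS | $rn+rs\log(ep/s)$ | no | yes |
| She (2017) | $\psi$ | no | yes |
| Theorem 1 | $\min\{\psi,r(n+q)\}$, leading constant one | no | yes |
| Theorem 4 | $\psi+\gamma$ | yes | no |

## 2. Adaptation to row and rank sparsity: estimators and risk bounds

### 2.1. The single-stage midpoint estimator

Set $D(0,0)=0$ and
$$D(k,s)=2kn+\min\{2ks+s\log(ep/s),\ 2kq\},\qquad \operatorname{pen}(B)=32\sigma^2D\big(r(B),|J(B)|\big).$$
Given a family $\mathcal B$ of $p\times n$ matrices, let $(\hat B_1,\hat B_2)$ minimize
$$Q(B_1,B_2)=\Big\|Y-X\frac{B_1+B_2}{2}\Big\|^2+\frac18\|XB_1-XB_2\|^2+\frac{\operatorname{pen}(B_1)+\operatorname{pen}(B_2)}2 \tag{3}$$
over $\mathcal B\times\mathcal B$. We call $(\hat B_1+\hat B_2)/2$ the *midpoint estimator* over $\mathcal B$.

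Criterion (3) is the $Q$-aggregation criterion of Dai, Rigollet and Zhang (2012), restricted to two equal weights. Two-point aggregates go back to Audibert (2007), and midpoints of a finite dictionary are analyzed by Kanade, Rebeschini and Vaškevičius (2022). We use the quadratic term to absorb the noise, as in Bellec (2018). Here the family is a continuum and may depend on $Y$.

**Theorem 1.** *Let $\hat B$ be the midpoint estimator over all $p\times n$ matrices. For every $X$, $A$ and $t>0$, with probability at least $1-e^{-t}$,*
$$\|X\hat B-XA\|^2\le\inf_B\big\{\|XB-XA\|^2+2\operatorname{pen}(B)\big\}+32\sigma^2t.$$
*The right-hand side with $t=1$ also bounds $\mathbb E\|X\hat B-XA\|^2$.*

In particular, for $B$ of rank $r\ge1$ with $s$ nonzero rows, the risk is at most
$$\|XB-XA\|^2+\sigma^2\{128r(n+s)+64s\log(ep/s)+32\}.$$
This is smaller than (2) for all values of the parameters. The same criterion combines arbitrary estimators without data splitting.

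**Theorem 2.** *Let $B_1,\dots,B_L$ be random matrices, which may depend on $Y$ in any way. The midpoint estimator $\tilde B$ over this list satisfies*
$$\mathbb E\|X\tilde B-XA\|^2\le\mathbb E\min_j\big\{\|XB_j-XA\|^2+2\operatorname{pen}(B_j)\big\}+32\sigma^2.$$

### 2.2. Multi-step estimators

Let $x_j$ be the $j$th column of $X$. For $S\subseteq\{1,\dots,p\}$, let $X_S$ be the submatrix with columns in $S$, $X_S^+$ its Moore–Penrose inverse, and $P_S=X_SX_S^+$. Put $P=XX^+$.

We use a standard device, employed in related problems by Cai, Ma and Wu (2013) and Ma, Ma and Sun (2020). Suppose that $Z$ has mean $N$ and independent Gaussian errors of variance $\tau^2$. Let $G$ be a simulated independent copy of the error matrix, and let $a>0$. Then $Z+aG$ and $Z-G/a$ are independent, both have mean $N$, and their reciprocal variances add up to $\tau^{-2}$. By repetition, we can *split* $Z$ into independent copies with any variances $\tau_t^2$ such that $\sum_t\tau_t^{-2}\le\tau^{-2}$.

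#### 2.2.1. Predictor screening

Our core procedure takes an $m\times\ell$ matrix $Z$ as above and looks for a small set of predictors that explains $N$. We analyze it under a sparse eigenvalue condition, in which $s$ and $\kappa$ are positive integers.

**Assumption $\mathfrak A(s,\kappa)$.** There is a $\phi>0$ such that $\phi\|b\|^2\le\|Xb\|^2\le\kappa\phi\|b\|^2$ for all $b\in\mathbb R^p$ with at most $34\kappa^2s$ nonzero entries.

**Algorithm $\mathscr A$** (input $Z$; parameters $\tau,s,\kappa$).

1. If $34\kappa^2s>p$, return $\{1,\dots,p\}$. Otherwise, set $S_0=\{1,\dots,33\kappa^2s\}$.
2. Split $Z$ into $Z_0$ and $Z_*$, each of variance $2\tau^2$. Set $T=\lceil3\kappa\log(2+\|Z_0\|^2/\tau^2)\rceil$ and $\rho=1-1/(6\kappa)$.
3. Split $Z_*$ into $Z_1,\dots,Z_T$, with variances $\tau_t^2=12\kappa\tau^2\rho^{t-T}$.
4. For $t=1,\dots,T$, put $S=S_{t-1}$ and proceed as follows.
   - For $j\notin S$, let $u_j=(I-P_S)x_j$. For $j\in S$, let $u_j'$ be the row of $X_S^+$ indexed by $j$.
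   - Compute the scores $\hat g_j=\|u_j'Z_t\|^2-\ell\tau_t^2\|u_j\|^2$.
   - Form $S_t$ by exchanging the $s$ lowest-scoring indices in $S$ for the $s$ highest-scoring indices outside $S$.
5. Return $S_T$.

**Theorem 3.** *The output $\hat S$ has at most $34\kappa^2s$ elements. Suppose that $\mathfrak A(s,\kappa)$ holds. Let $B$ be any $p\times\ell$ matrix with at most $s$ nonzero rows, let $x\ge1$, and put $\lambda=\sqrt{\ell x}+x$. For a numerical constant $C_0$,*
$$\mathbb E\Big(\|(I-P_{\hat S})N\|^2-2\|XB-N\|^2-C_0\kappa^3\tau^2s\lambda\Big)_+\le C_0\kappa^3\tau^2(1+pe^{-x})\lambda. \tag{4}$$
*In particular,*
$$\mathbb E\|(I-P_{\hat S})N\|^2\le2\|XB-N\|^2+C\kappa^3\tau^2s\Big\{\sqrt{\ell\log(ep/s)}+\log(ep/s)\Big\}. \tag{5}$$

**Remarks.** (1) The signal missed in (5) grows like $s\sqrt\ell$, whereas GLASSO error bounds give $s\ell$. For orthonormal designs, this is the familiar gain from ranking centered sums of squares [Johnstone and Lu (2009)]. Theorem 3 retains the gain for correlated designs, without an incoherence condition.

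(2) Exchange steps are used by Jain, Tewari and Dhillon (2011), and working sets of size proportional to $\kappa^2s$ by Jain, Tewari and Kar (2014). Here the scores are unbiased, and only a set of indices is carried between rounds. The geometric variances keep the number of rounds out of the bound.

#### 2.2.2. Adaptive predictor and rank selection

Fix a rank $k$ and parameters $s,\kappa$. Split $Y$ into $Y_0,\dots,Y_4$, each of variance $5\sigma^2$. We use two initializations.

**Method 1** (predictors first). Let $V_0=I_n$.

**Method 2** (rank first). Let the columns of $V_0$ be the $k$ leading right singular vectors of $PY_0$.

Both methods continue as follows.

- Apply $\mathscr A$ to $Y_1V_0$, obtaining $\hat S_1$.
- Let the columns of $V_1$ be the $k$ leading right singular vectors of $P_{\hat S_1}Y_2$.
- Apply $\mathscr A$ to $Y_3V_1$, obtaining $\hat S_2$.
- Return the matrix whose rows in $\hat S_2$ are $X_{\hat S_2}^+Y_4V_1V_1'$ and whose other rows vanish.

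The alternation between singular vectors and sparse regression follows Ma, Ma and Sun (2020).

Run both methods for all $1\le k\le n$ and $1\le s,\kappa\le p$. Let $\tilde B$ be the midpoint estimator, computed from $Y$, over the resulting $2np^2$ matrices. It requires no knowledge of the rank, the sparsity or the condition number.

**Theorem 4.** *Let $B$ be any matrix of rank $r\ge1$ with $s$ nonzero rows. If $\mathfrak A(s,\kappa)$ holds, then for every $A$,*
$$\mathbb E\|X\tilde B-XA\|^2\le8\|XB-XA\|^2+C\kappa^3\sigma^2\{\psi(r,s)+\gamma(r,s)\}.$$

For bounded $\kappa$, the remainder has the minimax order whenever $\gamma\le C\psi$. This holds, for instance, if $s^2\log(ep/s)\le r^2n$ or $s^2\ge nq$. In all regimes, the same estimator attains the rate $\psi$ once the signal is strong enough.

**Theorem 5.** *Let $A$ have rank $r\ge1$ and $s$ nonzero rows, and let $\mathfrak A(s,\kappa)$ hold. There is a numerical constant $C_1$ such that*
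$$d_r^2(XA)\ge C_1\sigma^2\min\Big\{\kappa^3s\big(\sqrt{n\log(ep)}+\log(ep)\big),\ n+\sqrt{q(n+\log q)}\Big\} \tag{6}$$
*implies $\mathbb E\|X\tilde B-XA\|^2\le C\kappa^3\sigma^2\psi(r,s)$.*

Up to its numerical constant, (6) is weaker than Assumption $\mathfrak{C}1$ of BSW, which requires $d_r^2(XA)$ to be at least of order $\sigma^2(n+q)$. It is much weaker when $q\gg n$.

## 3. Computational issues

### 3.1. Running time

We use the usual idealized model, with exact real arithmetic, singular value decompositions and Gaussian sampling. An estimator runs in *polynomial time* if its expected number of operations, given the data, is bounded by a polynomial in $m,n,p$ and $\log(2+\|Y\|/\sigma)$.

The estimator $\tilde B$ of Section 2.2.2 has this property. It makes $4np^2$ calls to $\mathscr A$, each consisting of $T$ rounds of linear algebra, and then searches over $(2np^2)^2$ pairs. We have not optimized the running time or the constants.

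### 3.2. A lower bound for polynomial-time estimators

In the bipartite planted clique problem, one observes a binary $p_0\times n$ matrix. Under the null hypothesis, its entries are independent fair bits. Under the alternative, the entries of a uniformly chosen $k\times\ell$ submatrix are then set to one. The following conjecture is among the hardness assumptions of Brennan and Bresler (2020).

**Conjecture BPC.** If $n\le p_0\le n^{O(1)}$, $k=o(\sqrt{p_0})$ and $\ell=o(\sqrt n)$, then no randomized polynomial-time test has both error probabilities tending to zero.

We understand the conjecture in the model of Section 3.1. Consider a sequence $(X,r,s,p_0)$ indexed by $n\to\infty$ and computable in time polynomial in $n$. Assume that $m,p\le n^{O(1)}$, $1\le r\le\min(s,n)$, $s\le p$ and $n\le p_0\le p$. Define
$$\mathcal R_n(\hat A)=\sup_{r(A)\le r,\ |J(A)|\le s}\mathbb E\|X\hat A-XA\|^2.$$

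**Theorem 6.** *Suppose that the Gram matrix of the first $p_0$ columns of $X$ has condition number at most $\kappa_0$. Under Conjecture BPC, every polynomial-time estimator $\hat A$ satisfies*
$$\limsup_{n\to\infty}\ \frac{\kappa_0(\log n)^2\,\mathcal R_n(\hat A)}{\sigma^2\min\{s\sqrt n,\ r\sqrt{np_0}\}}>0.$$

**Remarks.** (1) For an orthonormal design with $p\ge n$, take $p_0=p=q$ and $\kappa=\kappa_0=1$. Every estimator also satisfies $\mathcal R_n\ge\sigma^2r\max(n,s)$, as one sees by restricting $A$ to an $r\times n$ or an $s\times r$ block. Theorems 4 and 6 therefore identify the polynomial-time minimax rate as $\psi+\gamma$, up to logarithmic factors. We do not close the logarithmic gap. If $p<n$, then $\gamma\le\psi$ and there is no barrier.

(2) Take an orthonormal design with $r=1$, $s=n$ and $p=n^3$. The minimax rate is $n\log n$, and the GLASSO and RSC rates are $n^2$ and $n^3$. The polynomial-time rate is $n^{3/2}$, up to logarithmic factors. Under the conjecture, even the JRRS rate is thus unattainable in polynomial time. This is consistent with BSW: their rank-constrained group lasso bounds concern a global minimizer, which their algorithm is not guaranteed to find.

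(3) For $r=1$ and an orthonormal design, the hard instances have $d_1^2(XA)$ equal to the threshold in (6), up to logarithmic factors. That threshold is then essentially necessary when $\gamma$ exceeds $\psi$ by a power of $n$.

## Appendix

We use the following standard facts, valid for all $x>0$.

- **(F1)** A 1-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $\sqrt{2x}$ with probability at most $e^{-x}$.
- **(F2)** An $h\times n$ standard Gaussian matrix $G$ satisfies $\mathbb E\,d_1(G)\le\sqrt h+\sqrt n$. With probability at least $1-2e^{-x}$, it also satisfies $d_1(G'G-hI)\le C\{n+x+\sqrt{h(n+x)}\}$ [Vershynin (2018), Theorems 7.3.1 and 4.6.1].
- **(F3)** $\mathbb P\{|\chi^2_\ell-\ell|>2\sqrt{\ell x}+2x\}\le2e^{-x}$ [Laurent and Massart (2000), Lemma 1].

The function $D$ is nondecreasing in both arguments. Moreover,
$$D(k,s')\le aD(k,s)\qquad\text{if }a\ge1,\ 1\le s,s'\le p\text{ and }s'\le as. \tag{7}$$

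### A.1. Proof of Theorems 1 and 2

By scaling, take $\sigma=1$. The minimum of (3) over all pairs of matrices exists. Indeed, its quadratic part is coercive in $(XB_1,XB_2)$, the penalty is monotone in rank and support, and the finitely many sets $\{XB:r(B)\le k,\ J(B)\subseteq S\}$ are closed.

Write $\|G\|_{(k)}^2=\sum_{i\le k}d_i^2(G)$ and define
$$R=\max_{1\le k\le n}\ \max_{S\ne\varnothing}\Big(\|P_SE\|_{(k)}^2-4D(k,|S|)\Big)_+.$$
We claim that, simultaneously for all $B$ and $\bar B$,
$$2|\langle E,XB-X\bar B\rangle|\le\tfrac14\|XB-X\bar B\|^2+\operatorname{pen}(B)+\operatorname{pen}(\bar B)+8R. \tag{8}$$

By symmetry, assume that $|J(\bar B)|\le|J(B)|$. Let $N=XB-X\bar B$, and let $\Pi$ project onto the row space of $B$. The matrix $N\Pi$ has rank at most $r(B)$. Its columns lie in the span of $X_{J(B)\cup J(\bar B)}$, which involves at most $2|J(B)|$ predictors. The matrix $N(I-\Pi)=-X\bar B(I-\Pi)$ has rank at most $r(\bar B)$, and its columns lie in the span of $X_{J(\bar B)}$.

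These two matrices are orthogonal. Also, $|\langle E,G\rangle|\le\|P_SE\|_{(k)}\|G\|$ whenever $G=P_SG$ and $r(G)\le k$. The Cauchy–Schwarz inequality and (7) therefore give
$$\langle E,N\rangle^2\le\|N\|^2\big\{8D(r(B),|J(B)|)+4D(r(\bar B),|J(\bar B)|)+2R\big\}.$$
Now (8) follows from $2ab\le a^2/4+4b^2$.

Let $\mathcal B$ be the family in either theorem, and put $\mathcal L(B)=\|Y-XB\|^2+\operatorname{pen}(B)$. By the parallelogram identity,
$$2Q(B_1,B_2)=\mathcal L(B_1)+\mathcal L(B_2)-\tfrac14\|XB_1-XB_2\|^2.$$
For $B\in\mathcal B$, add the inequalities $Q(\hat B_1,\hat B_2)\le Q(\hat B_1,B)$ and $Q(\hat B_1,\hat B_2)\le Q(B,\hat B_2)$. This gives
$$\tfrac12\sum_{i=1}^2\mathcal L(\hat B_i)-\tfrac14\|X\hat B_1-X\hat B_2\|^2\le\mathcal L(B)-\tfrac18\sum_{i=1}^2\|X\hat B_i-XB\|^2.$$
Substitute (1) and use the parallelogram identity again. The midpoint $\hat B$ satisfies
$$\begin{aligned}\|X\hat B-XA\|^2\le{}&\|XB-XA\|^2+\operatorname{pen}(B)\\&+\tfrac12\sum_{i=1}^2\Big\{2\langle E,X\hat B_i-XB\rangle-\tfrac14\|X\hat B_i-XB\|^2-\operatorname{pen}(\hat B_i)\Big\}.\end{aligned}$$
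By (8), the right-hand side is at most $\|XB-XA\|^2+2\operatorname{pen}(B)+8R$. This holds for every realization and every $B\in\mathcal B$, so both theorems follow from Lemma 7. ∎

**Lemma 7.** *For $\sigma=1$, we have $\mathbb P\{R>4t\}\le e^{-t}$ for all $t>0$. Hence $\mathbb ER\le4$.*

*Proof.* Let $|S|=s$. The map $E\mapsto\|P_SE\|_{(k)}$ is 1-Lipschitz, and its mean is at most $\sqrt{kn}+\sqrt{ks}$ by (F2). By (F1), with probability at least $1-e^{-x}$,
$$\|P_SE\|_{(k)}^2\le\big(\sqrt{kn}+\sqrt{ks}+\sqrt{2x}\big)^2\le4(kn+ks+x).$$
Take $x=kn+ks+s\log(ep/s)+t$. In the same way, with probability at least $1-e^{-kn-t}$,
$$\max_S\|P_SE\|_{(k)}^2\le\|PE\|_{(k)}^2\le4(2kn+kq+t).$$
If all these events occur, then $R\le4t$. Since $\binom ps\le(ep/s)^s$, the probability that one of them fails is at most
$$e^{-t}\Big(\sum_{k,s\ge1}e^{-k-s}+\sum_{k\ge1}e^{-k}\Big)<e^{-t}.\qquad∎$$

### A.2. Proof of Theorem 3

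The size bound is immediate. Put $J=J(B)$, $\delta=\|XB-N\|^2$ and $f(S)=\|(I-P_S)N\|^2$. If the algorithm stops in step 1, then $f(\hat S)\le\delta$ and we are done. Otherwise, step 3 is legitimate because $\sum_t\tau_t^{-2}\le1/(2\tau^2)$.

*The scores.* Fix a round $t$ and condition on $Z_0,\dots,Z_{t-1}$. Let $S=S_{t-1}$, $g_j=\|u_j'N\|^2$ and $g(U)=\sum_{j\in U}g_j$. Then
$$\hat g_j-g_j=2\tau_t\|u_j\|\sqrt{g_j}\,z_j+\tau_t^2\|u_j\|^2(w_j-\ell),$$
where $z_j\sim N(0,1)$ and $w_j\sim\chi_\ell^2$. No independence among these variables is needed. With $\xi_j=3z_j^2+|w_j-\ell|$, we obtain
$$|\hat g_j-g_j|\le g_j/3+\tau_t^2\|u_j\|^2\xi_j. \tag{9}$$
Assumption $\mathfrak A(s,\kappa)$ gives $\|u_j\|^2\le\kappa\phi$ for $j\notin S$ and $\|u_j\|^2\le1/\phi$ for $j\in S$.

Let $\Xi_t$ be the sum of the $s$ largest $\xi_j$. For $v\ge0$, we have $\sqrt{\ell(x+v)}+x+v\le(1+v)\lambda$. Thus (F1) and (F3) give $\mathbb P\{\xi_j>8(1+v)\lambda\}\le4e^{-x-v}$. Integrating over $v$, we find that $\zeta_t=\sum_j(\xi_j-8\lambda)_+$ satisfies
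$$\Xi_t\le8s\lambda+\zeta_t,\qquad\mathbb E[\zeta_t\mid Z_0,\dots,Z_{t-1}]\le32p\lambda e^{-x}. \tag{10}$$

*One exchange.* Let $S_+$ and $S_-$ be the sets added and removed, and put $N_\perp=(I-P_S)N$. Define a $p\times\ell$ matrix $\Delta$ whose $j$th row is $u_j'N$ for $j\in S_-$, is $-u_j'N/(\kappa\phi)$ for $j\in S_+$, and is zero otherwise.

Since $P_SN=\sum_{j\in S}x_ju_j'N$, the columns of $N-N_\perp-X\Delta$ lie in the span of $X_{S_t}$. Also, $x_j'N_\perp$ equals $u_j'N$ for $j\notin S$ and vanishes for $j\in S$. As $\Delta$ has at most $2s$ nonzero rows,
$$f(S_t)\le\|N_\perp+X\Delta\|^2\le f(S)-\frac{g(S_+)}{\kappa\phi}+\kappa\phi\,g(S_-). \tag{11}$$

To bound $g(S_+)$, note that $|S\cup J|\le34\kappa^2s$. Hence
$$g(J\setminus S)=\|X_{S\cup J}'N_\perp\|^2\ge\phi\|P_{S\cup J}N_\perp\|^2=\phi\{f(S)-f(S\cup J)\}\ge\phi\{f(S)-\delta\}.$$
The total score of $S_+$ is at least that of any $s$-element subset of $S^c$ containing $J\setminus S$. By (9),
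$$g(S_+)\ge\tfrac12\phi\{f(S)-\delta\}-\tfrac32\kappa\phi\tau_t^2\Xi_t. \tag{12}$$

To bound $g(S_-)$, write $P_SN-XB$ as $X$ times a matrix supported on $S\cup J$, whose $j$th row is $u_j'N$ for $j\in S\setminus J$. This shows that
$$\phi\,g(S\setminus J)\le\|P_SN-XB\|^2\le2\{f(S)+\delta\}.$$
Since $|S\setminus J|\ge32\kappa^2s$, some $s$-element set $U\subseteq S\setminus J$ has $g(U)\le\{f(S)+\delta\}/(16\kappa^2\phi)$. The total score of $S_-$ is at most that of $U$. By (9),
$$g(S_-)\le\frac{f(S)+\delta}{8\kappa^2\phi}+\frac{3\tau_t^2\Xi_t}{\phi}. \tag{13}$$

Combining (11)–(13) yields
$$f(S_t)\le\Big(1-\frac3{8\kappa}\Big)f(S)+\frac{5\delta}{8\kappa}+5\kappa\tau_t^2\Xi_t\le\Big(1-\frac1{3\kappa}\Big)f(S)+\frac{2\delta}{3\kappa}+5\kappa\tau_t^2\Xi_t.$$

*Iteration.* Put $\eta_t=(f(S_t)-2\delta)_+$. Since $1-1/(3\kappa)\le\rho^2$, we have $\eta_t\le\rho^2\eta_{t-1}+5\kappa\tau_t^2\Xi_t$. Therefore
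$$\eta_T\le\rho^{2T}\|N\|^2+60\kappa^2\tau^2\sum_{t=1}^T\rho^{T-t}\Xi_t.$$
The choice of $T$ gives $\rho^{2T}\le(2+\|Z_0\|^2/\tau^2)^{-1}$. Projecting $Z_0$ onto the direction of $N$ shows that $\|N\|^2\le2\|Z_0\|^2+4\tau^2z^2$ for a standard normal $z$. Hence $\mathbb E[\rho^{2T}\|N\|^2]\le4\tau^2$.

Finally, $T$ depends only on $Z_0$, and $\sum_t\rho^{T-t}\le6\kappa$. Together with (10), this proves (4) with $C_0=11520$. Taking $x=\log(ep/s)$ gives (5). ∎

### A.3. Proof of Theorem 4

Put $M=XA$, $\delta=\|XB-M\|^2$ and $\Psi=\kappa^3\sigma^2\psi(r,s)$. Let $\bar B$ be the output of either method with parameters $(r,s,\kappa)$, and write $\Pi_i=V_iV_i'$. We may regard $\bar B$ as a member of the list, because every $\kappa>p$ gives the same procedure as $\kappa=p$. Each step uses a new copy of $Y$, so we may condition on the preceding steps.

Apply (5) with $N=MV_1$, $\ell=r$ and comparison matrix $BV_1$. Since $s\sqrt{r\log(ep/s)}\le\psi(r,s)$,
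$$\mathbb E\|(I-P_{\hat S_2})MV_1\|^2\le2\delta+C\Psi. \tag{14}$$
For Method 2, the same argument gives
$$\mathbb E\|(I-P_{\hat S_1})MV_0\|^2\le2\delta+C\Psi. \tag{15}$$
Let $\Pi$ project onto the row space of $B$, so that $\|M(I-\Pi)\|^2\le\delta$. Lemma 8(i) below, with $N=P_{\hat S_1}M$ and $h\le34\kappa^2s$, yields
$$\mathbb E\|P_{\hat S_1}M(I-\Pi_1)\|^2\le2\delta+C\Psi. \tag{16}$$

Define $F=(I-P_{\hat S_1})M$ and $\Omega=\|F(I-\Pi_1)\|^2$. By orthogonality,
$$\|X\bar B-M\|^2=\Omega+\|P_{\hat S_1}M(I-\Pi_1)\|^2+\|(I-P_{\hat S_2})MV_1\|^2+\|P_{\hat S_2}(Y_4-M)V_1\|^2.$$
The last term has mean at most $170\kappa^2\sigma^2rs$, and $\operatorname{pen}(\bar B)\le C\Psi$ by (7). Theorem 2, (14) and (16) now give, for either method,
$$\mathbb E\|X\tilde B-M\|^2\le4\delta+C\Psi+\mathbb E\Omega. \tag{17}$$

It remains to bound $\Omega\le\|F\|^2$. For Method 1, (5) with $\ell=n$ gives
$$\mathbb E\|F\|^2\le2\delta+C\Psi+C\kappa^3\sigma^2s\sqrt{n\log(ep/s)}.$$
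For Method 2, we have $\|F\|^2\le\|FV_0\|^2+\|M(I-\Pi_0)\|^2$. By (15) and Lemma 8(i) with $h=q$,
$$\mathbb E\|F\|^2\le4\delta+C\Psi+C\sigma^2r\sqrt{nq}.$$
Insert the better of these two bounds in (17). ∎

**Lemma 8.** *Let $P_0$ be an orthogonal projection of rank $h$, let $N=P_0N$ be a fixed $m\times n$ matrix, and let $G$ be an $m\times n$ standard Gaussian matrix. Let $\hat\Pi$ project onto the $k$ leading right singular vectors of $Z=N+\tau P_0G$.*

*(i) For every fixed orthogonal projection $\Pi$ of rank $k$,*
$$\mathbb E\|N(I-\hat\Pi)\|^2\le2\|N(I-\Pi)\|^2+C\tau^2k\big(n+\sqrt{nh}\big).$$

*(ii) If $r(N)\le k$ and $x>0$, then with probability at least $1-3e^{-x}$,*
$$d_1^2\big(N(I-\hat\Pi)\big)\le C\tau^2\big\{n+x+\sqrt{h(n+x)}\big\}.$$

*Proof.* Take $\tau=1$.

(i) Put $N_1=N\Pi$, $N_2=N-N_1$, $a=\|N(I-\hat\Pi)\|$, $b=\|N_2\|$ and $W=G'P_0G-hI$. The matrix $\Gamma=\hat\Pi-\Pi$ has trace zero, so the optimality of $\hat\Pi$ gives
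$$0\le\langle Z'Z,\Gamma\rangle=b^2-a^2+2\langle G,N\Gamma\rangle+\langle W,\Gamma\rangle.$$
We have $N\Gamma=-N_1(I-\hat\Pi)+N_2\hat\Pi$ and $\|N_1(I-\hat\Pi)\|\le a+b$. If $P_1$ projects onto the column space of $N_1$, it follows that
$$a^2\le b^2+2(a+b)\|P_1G\|+2\sqrt k\,\|N_2'G\|+2k\,d_1(W).$$
Now use $2a\|P_1G\|\le a^2/4+4\|P_1G\|^2$, together with $\mathbb E\|P_1G\|^2\le kn$ and $\mathbb E\|N_2'G\|^2=nb^2$. We obtain
$$\tfrac34\mathbb Ea^2\le b^2+4kn+4b\sqrt{kn}+2k\,\mathbb Ed_1(W)\le\tfrac32b^2+12kn+2k\,\mathbb Ed_1(W).$$
By (F2), $\mathbb Ed_1(W)\le C(n+\sqrt{nh})$, which proves (i).

(ii) Now let $P_1$ project onto the column space of $N$, and put $W=G'(P_0-P_1)G-\operatorname{tr}(P_0-P_1)I$. The matrix $Z'Z$ differs from $Z'P_1Z+W$ by a multiple of the identity. Since $Z'P_1Z$ has rank at most $k$, Weyl's inequality gives
$$\|P_1Zv\|^2+v'Wv\le d_1(W)$$
for every unit vector $v$ in the range of $I-\hat\Pi$. As $P_1Z=N+P_1G$, this implies $\|Nv\|^2\le4d_1(W)+2d_1^2(P_1G)$. Apply (F1) and (F2), using $k\le n$. ∎

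### A.4. Proof of Theorem 5

We keep the notation of Section A.3, with $B=A$ and $\delta=0$. By (17), it suffices to show that $\mathbb E\Omega\le C\Psi$ for one of the two methods. Put $\theta=d_r^2(M)>0$. Then $M'M\succeq\theta\Pi$ and $F=F\Pi$.

*Case 1: the minimum in (6) is its first term.* Use Method 1. If $\|F\|^2\le\theta/2$, then $F'F\preceq\theta\Pi/2\preceq M'M/2$, and so
$$F'F\preceq M'M-F'F=M'P_{\hat S_1}M.$$
Otherwise, $\Omega\le\|F\|^2\le2(\|F\|^2-\theta/4)$. In both situations,
$$\Omega\le\|P_{\hat S_1}M(I-\Pi_1)\|^2+2\big(\|F\|^2-\theta/4\big)_+.$$
The first term is controlled by (16). For the second, apply (4) with $\ell=n$ and $x=\log(ep)$. If $C_1\ge20C_0$, its mean is at most $C\kappa^3\sigma^2\{n+\log(ep)\}\le C\Psi$.

*Case 2: the minimum in (6) is its second term.* Use Method 2, and put $\omega=d_1^2(M(I-\Pi_0))$. If $\omega\le\theta/2$, then $d_1^2(\Pi(I-\Pi_0))\le1/2$. This gives $\|F(I-\Pi_0)\|^2\le\|F\|^2/2$, that is, $\|F\|^2\le2\|FV_0\|^2$. Otherwise, $\|F(I-\Pi_0)\|^2\le r\omega\le2r(\omega-\theta/4)$. In both situations,
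$$\Omega\le\|F\|^2\le2\|FV_0\|^2+2r(\omega-\theta/4)_+.$$
The first term is controlled by (15). Apply Lemma 8(ii) with $h=q$ and $x=\log q+v$, and note that $\log q\le\sqrt{q\log q}$. For $C_1$ large enough and all $v>0$,
$$\mathbb P\big\{\omega>\theta/4+C\sigma^2(v+\sqrt{qv})\big\}\le3e^{-v}/q.$$
Integration gives $\mathbb E(\omega-\theta/4)_+\le C\sigma^2$, which completes the proof. ∎

### A.5. Proof of Theorem 6

The Gaussian conversion below follows Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). Checking an estimate on independent data is also standard; see Gao, Ma and Zhou (2017). To obtain the dependence on $r$, we hide the observed instance among $r-1$ simulated ones.

Take $\sigma=1$, and suppose that the ratio in the theorem tends to zero. For large $n$, set
$$k=\min\Big\{\lfloor s/r\rfloor,\ \big\lceil\sqrt{p_0/\log n}\,\big\rceil\Big\},\qquad\ell=\big\lceil\sqrt{n/\log n}\,\big\rceil,$$
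$$u=2\sqrt{\log(p_0n)},\qquad\mu=\frac1{4u},\qquad\beta^2=\frac{\mu^2k\ell}2.$$
These $k$ and $\ell$ are in the range of Conjecture BPC. We have $rk\ell\ge\min\{s\sqrt n,r\sqrt{np_0}\}/(2\log n)$ and $\log(p_0n)=O(\log n)$. Hence
$$\varepsilon^2:=\frac{\kappa_0\mathcal R_n(\hat A)}{r\beta^2}\to0.$$
Matrices supported on the first $r$ rows form a Gaussian mean model of dimension $rn$, so $\mathcal R_n(\hat A)\ge rn$. It follows that $\beta^2/r\ge\varepsilon^{-2}\to\infty$.

*Gaussian conversion.* Let $\varphi$ be the standard normal density. Let $\varphi_1$ be the density of $N(\mu,1)$ conditioned on $(-\infty,\mu+u]$. For large $n$,
$$\varphi_1/\varphi\le e^{\mu u+\mu^2/2}/(1-e^{-u^2/2})\le2.$$
Thus $\varphi_0=2\varphi-\varphi_1$ is also a density. Both can be sampled by rejection from $\varphi$, with two trials on average.

Replace each observed bit $b$ by an independent draw from $\varphi_b$, and call the result $Z$. Under the null hypothesis, $Z$ is standard Gaussian. Under the alternative, its law is within total variation distance $k\ell e^{-u^2/2}\le1/(p_0n)$ of the law of a standard Gaussian matrix with $\mu$ added on the planted submatrix. We may therefore compute error probabilities under the latter law.

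With an independent standard Gaussian matrix $G$, form $Z_\pm=(Z\pm G)/\sqrt2$. Then $Z_\pm=\Theta_1+G_\pm$, where $G_+$ and $G_-$ are standard Gaussian and $\Theta_1,G_+,G_-$ are independent. Under the null hypothesis, $\Theta_1=0$. Under the alternative, $\Theta_1$ equals $\mu/\sqrt2$ on a uniform $k\times\ell$ submatrix and zero elsewhere, so $\|\Theta_1\|=\beta$.

*The test.* Draw $\Theta_2,\dots,\Theta_r$ independently from the alternative law of $\Theta_1$, and put $\Theta=\sum_{i=1}^r\Theta_i$. This matrix has rank at most $r$ and at most $rk\le s$ nonzero rows.

Let $X_0$ consist of the first $p_0$ columns of $X$, rescaled by a common factor so that $d_1(X_0)=1$. With a new $m\times n$ standard Gaussian matrix $G_0$, set
$$Y=X_0\Big(Z_++\sum_{i\ge2}\Theta_i\Big)+(I-X_0X_0')^{1/2}G_0.$$
Given $\Theta$, this follows model (1) with $XA=X_0\Theta$, $r(A)\le r$ and $|J(A)|\le s$. Compute $\hat A$ from $Y$, and put
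$$\hat\Theta_1=X_0^+X\hat A-\sum_{i\ge2}\Theta_i.$$
Reject the null hypothesis if $\langle\hat\Theta_1,Z_-\rangle>\beta\|\hat\Theta_1\|/(8\sqrt r)$.

*Error probabilities.* The matrix $G_-$ is independent of $(\hat\Theta_1,\Theta_1)$. The type I error is therefore at most $\exp\{-\beta^2/(128r)\}\to0$.

Under the alternative, let $H=\hat\Theta_1-\Theta_1=X_0^+X\hat A-\Theta$. Since $d_1^2(X_0^+)\le\kappa_0$, we have $\mathbb E\|H\|^2\le\varepsilon^2r\beta^2$. Moreover, $rk\ell\le n\sqrt{p_0n}\le p_0n$, so
$$\mathbb E\|\Theta\|^2=r\beta^2+r(r-1)\beta^2\frac{k\ell}{p_0n}\le2r\beta^2.$$
The matrices $\Theta_i$ are independent, identically distributed and entrywise nonnegative, and $H$ depends on them only through their sum. Consequently,
$$\mathbb E|\langle H,\Theta_1\rangle|=\frac1r\,\mathbb E\sum_{i=1}^r|\langle H,\Theta_i\rangle|\le\frac1r\,\mathbb E\big[\|H\|\,\|\Theta\|\big]\le\sqrt2\,\varepsilon\beta^2.$$
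By Markov's inequality, with probability at least $1-2\sqrt2\varepsilon-\varepsilon^2$ we have both $|\langle H,\Theta_1\rangle|\le\beta^2/2$ and $\|H\|\le\sqrt r\beta$. On this event, $\|\hat\Theta_1\|\le2\sqrt r\beta$ and
$$\langle\hat\Theta_1,\Theta_1\rangle\ge\frac{\beta^2}2\ge\frac{\beta\|\hat\Theta_1\|}{4\sqrt r}.$$
The type II error is thus at most
$$2\sqrt2\varepsilon+\varepsilon^2+\exp\{-\beta^2/(128r)\}+1/(p_0n)\to0.$$

Under both hypotheses, the expected running time of the test is bounded by a polynomial in $n$. Stopping it after $n$ times this bound changes each error probability by at most $1/n$. The resulting test contradicts Conjecture BPC. ∎

## References

- Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. *NeurIPS*.
- Bellec, P. C. (2018). Optimal bounds for aggregation of affine estimators. *Ann. Statist.* 46.
- Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. *COLT*.
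- Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. *COLT*. arXiv:2005.08099.
- Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*.
- Bunea, F., She, Y. and Wegkamp, M. H. (2011). Optimal selection of reduced rank estimators of high-dimensional matrices. *Ann. Statist.* 39.
- Bunea, F., She, Y. and Wegkamp, M. H. (2012). Joint variable and rank selection for parsimonious estimation of high-dimensional matrices. *Ann. Statist.* 40.
- Cai, T. T., Ma, Z. and Wu, Y. (2013). Sparse PCA: optimal rates and adaptive estimation. *Ann. Statist.* 41.
- Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy Q-aggregation. *Ann. Statist.* 40.
- Gao, C., Ma, Z. and Zhou, H. H. (2017). Sparse CCA: adaptive estimation and computational barriers. *Ann. Statist.* 45.
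- Giraud, C. (2015). *Introduction to High-Dimensional Statistics*. CRC Press.
- Jain, P., Tewari, A. and Dhillon, I. S. (2011). Orthogonal matching pursuit with replacement. *NeurIPS*.
- Jain, P., Tewari, A. and Kar, P. (2014). On iterative hard thresholding methods for high-dimensional M-estimation. *NeurIPS*.
- Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* 104.
- Kanade, V., Rebeschini, P. and Vaškevičius, T. (2022). Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461.
- Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.
- Lounici, K., Pontil, M., van de Geer, S. and Tsybakov, A. B. (2011). Oracle inequalities and optimal inference under group sparsity. *Ann. Statist.* 39.
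- Ma, Z., Ma, Z. and Sun, T. (2020). Adaptive estimation in two-way sparse reduced-rank regression. *Statist. Sinica* 30. arXiv:1403.1922.
- Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. *Ann. Statist.* 43.
- Rigollet, P. and Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. *Ann. Statist.* 39.
- She, Y. (2017). Selective factor extraction in high dimensions. *Biometrika* 104. arXiv:1403.6212.
- Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.
- Yu, M., Gupta, V. and Kolar, M. (2020). Recovery of simultaneous low rank and two-way sparse coefficient matrices, a nonconvex approach. *Electron. J. Stat.* 14. arXiv:1802.06967.
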